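# Square roots and spheres: a short proof of Schweig's theorem on rank-selected posets

Claude

*Autonomous unpublished manuscript*

## 1. Results and background

All posets and complexes are finite. Let $P$ be one of the following posets, with ranks $1,\dots,n-1$:

1. the proper part of a supersolvable lattice $L$ of rank $n$ with $\mu(x,y)\ne0$ for all $x<y$;
2. the proper part of a geometric lattice $L$ of rank $n$;
3. the poset of nonempty, nonmaximal faces of an $(n-1)$-dimensional complex $\Gamma$ that is Cohen–Macaulay over some field.

Fix $S\subseteq[n-1]$ and put $r=|S|$. We omit the trivial case $r=0$. Let $\Delta$ be the complex of chains of $P$ with ranks in $S$, and let $(h_0,\dots,h_r)$ be its $h$-vector. The main theorem of Schweig's paper [S1, Theorem 1.1] is the following.

**Theorem A.** *For $i<r/2$ we have $h_i\le h_{r-i}$ and $h_i\le h_{i+1}$. Moreover, $(h_0,h_1-h_0,\dots,h_{\lfloor r/2\rfloor}-h_{\lfloor r/2\rfloor-1})$ is an M-vector, that is, the degree sequence of an order ideal of monomials.*

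The same argument gives the paper's structural result.

**Theorem B.** *In case 3, assume that $\Gamma$ is shellable. Then in all three cases $\Delta$ has a convex-ear decomposition. That is, $\Delta=E_1\cup\dots\cup E_s$, where $E_1$ is the boundary of a simplicial $r$-polytope, and each later $E_j$ is an $(r-1)$-ball that is a subcomplex of such a boundary and satisfies $E_j\cap(E_1\cup\dots\cup E_{j-1})=\partial E_j$.*

### Previous proofs

I know of two routes to Theorem A.

The first is Schweig's [S1, S2]. He proves Theorem B by covering $P$ with Boolean lattices, shelling each ear, and identifying its boundary. This extends work of Nyman and Swartz [NS]; Woodroofe [Wo] gives a related framework. Theorem A then follows from theorems of Chari [C] and Swartz [Sw], which rest on the hard Lefschetz theorem for polytopes.

The second uses the Lefschetz theorem of Adiprasito, Papadakis and Petrotou [APP] for doubly Cohen–Macaulay complexes, together with older results of Baclawski, Hibi, Walker and Welker that establish this property. Its characteristic-two method originates in [PP] and was simplified by Karu and Xiao [KX]. It uses identities for the degree map of a face ring, either differential identities or the later "Parseval–Rayleigh" identities. This route does not give Theorem B.

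### What is new

The proof below quotes no Lefschetz theorem, no theorem about ears or doubly Cohen–Macaulay complexes, and no lemma of [S1]. It makes two simplifications.

* **The Lefschetz property follows from one application of a square-root map** (Lemma 1). No degree map, determinant identity or differential operator is needed.
* **Rank selection takes one two-case argument** (Proposition 4). We cover $\Delta$ by spheres, allowing redundant ones, and shell their overlaps instead of the ears. This gives both the hypothesis of Lemma 1 and the ears.

Several ideas are borrowed. Proving that squares are nonzero over a generic field of characteristic two is the strategy of [PP, APP, KX], where the statement of Lemma 1 essentially appears. The square-root map is the standard Frobenius splitting of a face ring (Hochster–Roberts), twisted as in Fedder's criterion, and it is closely related to the Parseval–Rayleigh identities. The Boolean covers and increasing completions of §3 follow [NS, S1, S2]. The spheres of §4 include Schweig's, which he bases on a homology basis of Wachs. These attributions and comparisons are from memory, as I could not search the literature.

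### Textbook facts used

A *shelling* of a pure complex is an ordering of its facets such that, for each facet $F$, the faces of $F$ lying in no earlier facet are exactly those containing a certain set $\rho(F)\subseteq F$.

For a complex $X$ with vertices in $V$, its face ring over a field $K$ is $K[X]=K[x_v:v\in V]/I_X$. Here $I_X$ is spanned by the monomials whose support is not a face. Suppose $\dim X=r-1$, and let $\theta_1,\dots,\theta_r$ be linear forms whose coefficient matrix has all $r\times r$ minors nonzero. Put $A(X)=K[X]/(\theta_1,\dots,\theta_r)$. The following facts are in [BH, Chapter 5].

* **(T1)** If $X$ is shellable, then $K[X]$ is a finitely generated graded free module over $K[\theta_1,\dots,\theta_r]$. Whenever $K[X]$ is such a module, $\dim_K A(X)_i=h_i(X)$.
* **(T2)** If $X$ is a sphere, then $A(X)$ is Gorenstein with socle in degree $r$. In particular, no nonzero homogeneous element of degree less than $r$ is annihilated by every variable.
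* **(T3)** (Stanley) Every Cohen–Macaulay complex has the same $f$-vector as some shellable complex.

For Theorem B only, we also use the following.

* **(T4)** A shellable, full-dimensional, proper subcomplex of a PL sphere is a PL ball [DK]. The closure of its complement is also a ball, and the two balls meet exactly in their common boundary (Newman's theorem [RS, Chapter 3]).

## 2. Square roots

In this section $\Delta$ may be any $(r-1)$-dimensional complex, with vertex set $V$. Take independent indeterminates $a_{jv}$ for $0\le j\le r$ and $v\in V$, and set
$$K=\mathbb F_2(a_{jv}),\qquad R=K[x_v:v\in V],\qquad \theta_j=\sum_{v\in V}a_{jv}x_v .$$
Write
$$\ell=\theta_0,\qquad \Theta=\theta_1\cdots\theta_r,\qquad J=I_\Delta+(\theta_1,\dots,\theta_r),\qquad A=R/J=A(\Delta).$$
Call $\Delta$ *level* if $\dim_K A_i=h_i$ for all $i$ and no nonzero homogeneous element of $A$ of degree less than $r$ is annihilated by every variable.

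Define an additive map $\varphi$ on $\mathbb F_2[a,x]$ by sending each square monomial to its square root and every other monomial to $0$. Since squaring is additive,
$$\varphi(g^2f)=g\,\varphi(f).\tag{1}$$
By (1), the rule $\varphi(f/c^2)=\varphi(f)/c$, for $0\ne c\in\mathbb F_2[a]$, is a well-defined additive extension of $\varphi$ to $R$. It still satisfies (1).

A square monomial and its square root have the same support, so $\varphi(I_\Delta)\subseteq I_\Delta$. For $1\le j\le r$, the product $\Theta\theta_jf$ is divisible by $\theta_j^2$, so (1) gives $\varphi(\Theta\theta_jf)\in(\theta_j)$. Hence
$$\varphi(\Theta J)\subseteq J.\tag{2}$$

**Lemma 1.** *Let $\Delta$ be level. If $0\neq u\in A_i$ and $0\le e\le r-2i$, then $\ell^eu^2\ne0$ in $A$.*

*Proof.* First let $e\in\{0,1\}$, and lift $u$ to $R$. Since $\Delta$ is level, there is a monomial $m$ of degree $r-i$ in the $x_v$ with $mu\notin J$. As $2(r-i)\ge r+e$, we can factor $m^2=m'm''$ into monomials with $\deg m'=r+e$.

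Expand $\ell^e\Theta$, which is a product of $r+e$ distinct forms $\theta_j$. Each term comes from choosing one vertex for each factor. Its coefficient is a squarefree monomial in the $a_{jv}$ that records this choice. Every monomial of degree $r+e$ in the $x_v$ occurs, so we may pick a term $\alpha m'$.

Multiplication by $\alpha m''$ turns this term into $(\alpha m)^2$. It turns no other term into a square, because a product of two different squarefree monomials is not a square. By (1),
$$\varphi\bigl(\Theta\cdot\alpha m''\ell^eu^2\bigr)=u\,\varphi\bigl(\alpha m''\ell^e\Theta\bigr)=\alpha mu .$$
This is not in $J$, since $\alpha\in K^\times$. By (2), $\ell^eu^2\notin J$.

For $e\ge2$, write $e=2q+\varepsilon$ with $\varepsilon\in\{0,1\}$. By induction on $e$ we have $\ell^qu^2\ne0$, so $\ell^qu\ne0$. The first case, applied to $\ell^qu$, gives $\ell^eu^2=\ell^\varepsilon(\ell^qu)^2\ne0$. ∎

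**Corollary 2.** *Every level complex satisfies the conclusions of Theorem A.*

*Proof.* Let $i<r/2$. By Lemma 1, the map $\ell^{r-2i}:A_i\to A_{r-i}$ is injective. Hence so is $\ell:A_i\to A_{i+1}$. This proves both inequalities.

It also shows that $\dim_K(A/\ell A)_i=h_i-h_{i-1}$ for $1\le i\le\lfloor r/2\rfloor$. The monomials outside an initial ideal of $J+(\ell)$ form a basis of $A/\ell A$. Those of degree at most $\lfloor r/2\rfloor$ form the required order ideal. ∎

## 3. Boolean frames

In §§3 and 4, assume in case 3 that $\Gamma$ is shellable.

Let $\mathcal B$ be the complex of chains of nonempty proper subsets of $[n]$. It is the boundary of a simplicial polytope, the dual of the permutohedron. Its facets correspond to permutations $w_1\cdots w_n$, the member of size $k$ being $\{w_1,\dots,w_k\}$. Call this member a *descent* of the facet if $w_k>w_{k+1}$.

The *weight* of a set is the sum of its elements. The weight of a chain is the sum of the weights of its members.

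A *gap* of $G\in\mathcal B$ is a pair $X\subset Y$ of consecutive members of $G\cup\{\emptyset,[n]\}$. Let $G^+$ be the facet obtained by adding the elements of $Y\setminus X$ in increasing order in each gap. Two properties are immediate.

* **(a)** A facet $M\supseteq G$ equals $G^+$ if and only if all its descents belong to $G$.
* **(b)** The member of $G^+$ of size $k$ is the unique lightest $k$-set comparable with every member of $G$.

A *frame* is an injective order-preserving map $f$ from the nonempty proper subsets of $[n]$ to $P$, with $\operatorname{rank}f(X)=|X|$. The chains $f(G)$, for $G\in\mathcal B$, are said to *lie in* $f$.

**Lemma 3.** *There is a list of frames with the following properties.*

* **(F1)** *Every chain of $P$ lies in a frame of the list.*
* **(F2)** *If $f$ is in the list and $f(G)$ lies in an earlier frame, then $f(G^+)$ lies in some earlier frame.*

*Proof.* **Face posets.** Take one frame for each facet $F$ of $\Gamma$, in shelling order, by numbering the vertices of $F$ so that those in $\rho(F)$ come last. Property (F1) is clear.

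A chain in this frame lies in an earlier frame exactly when its largest member $X$ does not contain $\rho(F)$. (For the empty chain, take $X=\emptyset$.) In that case the last vertex $v$ of $F\setminus X$ belongs to $\rho(F)$. The completed chain has largest member $F\setminus\{v\}$, which does not contain $\rho(F)$ either. This proves (F2).

**Geometric lattices.** Number the atoms, and write $\prec$ for the order of their numbers. A *basis* is a set of $n$ atoms with join $\hat1$. Each basis, listed in increasing order, gives a frame by taking joins of subsets. List all bases by increasing sum of their numbers, breaking ties arbitrarily. Each step of a maximal chain is obtained by joining an atom, so (F1) holds.

Suppose a chain lies in the frames of $B$ and of an earlier basis $B'$. For each gap $x<y$ of the chain, list the atoms of each basis that are below $y$ but not below $x$:
$$b_1\prec\dots\prec b_p,\qquad b'_1\prec\dots\prec b'_p,\qquad p=\operatorname{rank}y-\operatorname{rank}x .$$
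The completion in the frame of $B$ fills this gap with the elements $z_q=x\vee b_1\vee\dots\vee b_q$, where $z_0=x$.

Since $B'\ne B$ and the sum of $B'$ is at most that of $B$, we have $b'_k\prec b_k$ for some gap and some $k$. The element $x\vee b'_1\vee\dots\vee b'_k$ has larger rank than $z_{k-1}$. So some $b\in\{b'_1,\dots,b'_k\}$ is not below $z_{k-1}$.

Let $q$ be least with $b\le z_q$. Then $q\ge k$, so $b\prec b_q$, and $z_{q-1}\vee b=z_q$. Replacing $b_q$ by $b$ therefore gives an earlier basis whose frame contains the completed chain. This proves (F2).

**Supersolvable lattices.** By definition, $L$ has a maximal chain $\hat0=m_0<\dots<m_n=\hat1$ that generates a distributive sublattice together with any other chain. As frames take all lattice embeddings $f:2^{[n]}\to L$ with $f([k])=m_k$ for $0\le k\le n$, in any order.

In every such frame, completion fills a gap $x<y$ with the elements $x\vee(m_k\wedge y)$. These do not depend on the frame, which proves (F2).

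For (F1), let $D_c$ be the sublattice generated by a maximal chain $c$ and the $m_k$. Birkhoff's theorem says that a finite distributive lattice is the lattice of order ideals of a poset. It identifies $D_c$ with a sublattice of $2^{[n]}$ in which $m_k=[k]$ and $c$ corresponds to a permutation. The set representing $x$ is $\{k:x\wedge m_k\ne x\wedge m_{k-1}\}$, so it does not depend on $c$.

Given a chain $H$, choose $c$ of greatest weight subject to $H\subseteq D_c$. Suppose $c$ has consecutive members
$$x,\qquad y=x\cup\{i\},\qquad z=x\cup\{i,j\},\qquad\text{with } i<j.$$
Since $\mu(x,z)\ne0$, there is an element $y'\neq y$ of $L$ strictly between $x$ and $z$. Replace $y$ by $y'$ to obtain a maximal chain $c'$. Then $y=x\vee(m_i\wedge z)\in D_{c'}$, so $H\subseteq D_c\subseteq D_{c'}$. As $y$ and $y'$ are distinct in $D_{c'}$, we must have $y'=x\cup\{j\}$. Thus $c'$ is heavier than $c$, a contradiction.

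So $c$ is the permutation $n\cdots21$. Hence $D_c$ contains every singleton $\{k\}=[k]\cap\{k,\dots,n\}$ and is all of $2^{[n]}$. This gives a frame containing $H$. ∎

## 4. Spheres

**Proposition 4.** *We can write $\Delta=\Sigma_1\cup\dots\cup\Sigma_t$ so that each $\Sigma_j$ is shellable and is the boundary of a simplicial $r$-polytope, and each overlap*
$$O_j=\Sigma_j\cap(\Sigma_1\cup\dots\cup\Sigma_{j-1}),\qquad j>1,$$
*is shellable of dimension $r-1$.*

*Proof.* Let $C$ range over the chains in $\mathcal B$ whose set of sizes is exactly $[n-1]\setminus S$. Let $\Lambda_C$ be the link of $C$ in $\mathcal B$. It consists of the chains $G$ with sizes in $S$ for which $G\cup C$ is a chain. As a link in the boundary of a simplicial polytope, $\Lambda_C$ is the boundary of a simplicial $r$-polytope.

For $G\in\Lambda_C$, put
$$\pi(G)=(G\cup C)^+\setminus C .$$
By (b), this is the unique lightest facet of $\Lambda_C$ containing $G$.

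*Claim: every subcomplex $O\subseteq\Lambda_C$ that contains the empty chain and is closed under $\pi$ is shellable of dimension $r-1$.*

Indeed, $O$ is pure of that dimension because $G\subseteq\pi(G)$. Order its facets by increasing weight. A face $G$ of a facet $F$ lies in no earlier facet of $O$ exactly when $\pi(G)=F$. By (a), this happens exactly when $G$ contains all descents of $F\cup C$ that belong to $F$. So the order is a shelling. In particular, $\Lambda_C$ itself is shellable.

Now list all the spheres $f(\Lambda_C)$, first by the position of $f$ in Lemma 3 and then by increasing weight of $C$, breaking ties arbitrarily. Every chain of $\mathcal B$ extends to a facet. So the spheres belonging to $f$ cover exactly the faces of $\Delta$ that lie in $f$. By (F1), the whole list covers $\Delta$.

Fix a sphere $f(\Lambda_C)$ other than the first. Call $G\in\Lambda_C$ *old* if $f(G)$ lies in an earlier sphere. The empty chain is old. By the claim, it suffices to show that $\pi(G)$ is old whenever $G$ is. Put
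$$M=(G\cup C)^+=\pi(G)\cup C.$$

* **Some member of $C$ is a descent of $M$.** Swap the two letters at this descent. This changes only that member of $M$, and makes it lighter. So $\pi(G)\in\Lambda_{C'}$ for a lighter chain $C'$, and $\pi(G)$ is old.

* **No member of $C$ is a descent of $M$.** Then $M=G^+$ by (a). By (b), every $C'\ne C$ with $G\in\Lambda_{C'}$ is strictly heavier than $C$. The earlier sphere containing $f(G)$ must therefore belong to an earlier frame. By (F2), $f(M)$ lies in an earlier frame. Its subchain $f(\pi(G))$ lies in one of that frame's spheres, so $\pi(G)$ is old. ∎

## 5. Proofs of the theorems

**Proof of Theorem A.** In case 3, the number of chains with ranks $s_1<\dots<s_k$ is the number of $s_k$-element faces of $\Gamma$ multiplied by $\binom{s_k}{s_{k-1}}\cdots\binom{s_2}{s_1}$. Thus $h(\Delta)$ depends only on $S$ and the $f$-vector of $\Gamma$. By (T3), we may assume that $\Gamma$ is shellable.

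By Corollary 2, it suffices to show that $\Delta$ is level. Use the field and linear forms of §2 and the spheres of Proposition 4. Put $\Delta_j=\Sigma_1\cup\dots\cup\Sigma_j$. For $j>1$, restriction and difference of restrictions give an exact sequence of graded $R$-modules
$$0\to K[\Delta_j]\to K[\Delta_{j-1}]\oplus K[\Sigma_j]\to K[O_j]\to0 .$$
By (T1), $K[O_j]$ is free over $K[\theta_1,\dots,\theta_r]$, so the sequence splits over that ring. This has two consequences.

First, by (T1) and induction, each $K[\Delta_j]$ is a graded direct summand of a finitely generated graded free module, and so is free. Hence $\dim_K A(\Delta)_i=h_i$.

Second, the sequence stays exact modulo $\theta_1,\dots,\theta_r$. By induction, restriction gives an injection of graded $R$-modules
$$A(\Delta)\hookrightarrow A(\Sigma_1)\oplus\dots\oplus A(\Sigma_t).$$
A nonzero homogeneous element of degree less than $r$ has a nonzero image in some $A(\Sigma_j)$. By (T2), some variable does not annihilate it. So $\Delta$ is level. ∎

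**Proof of Theorem B.** Take the spheres of Proposition 4 and put $E_1=\Sigma_1$. Discard each $j>1$ with $O_j=\Sigma_j$, since that sphere adds nothing to the union. For each remaining $j>1$, let $E_j$ be generated by the facets of $\Sigma_j$ that are not in $O_j$.

The retained $E_i$ with $i\le j$ have union $\Sigma_1\cup\dots\cup\Sigma_j$. By (T4), $E_j$ is an $(r-1)$-ball, and its intersection with the union of the earlier pieces is $E_j\cap O_j=\partial E_j$. ∎
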